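\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\var}{var}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
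\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Transcendence of Witten multiple zeta values]{On the transcendence of Witten multiple zeta values associated with simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the zeta-function of an arbitrary irreducible root system of rank $r\geq 2$ at the positive integer points whose weight and $r$ have different parity. We prove that almost all of these values are transcendental, and that almost every tuple of them of given length is linearly independent over the algebraic numbers. In particular, almost all values of odd weight of the zeta-functions of types $A_2$, $B_2$ and $G_2$ are transcendental.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

We write $\N$ and $\N_0$ for the sets of positive and of non-negative integers. The symbols $\Z$, $\Q$, $\R$, $\C$ have their usual meaning, and $\Qb\subset\C$ is the field of algebraic numbers.

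The zeta-function $\zeta_r(\mathbf{s};\Delta)$ of a root system $\Delta$ of rank $r$ was introduced by Komori, Matsumoto and Tsumura (see \cite{KM2,Book}). It has one variable for each of the $N$ positive roots, and its restriction to the diagonal is essentially the Witten zeta-function of \cite{Wi,Za}. For type $A_2$ it is Tornheim's double series, and for type $G_2$ it is
\begin{equation}\label{G2}
\zeta_2(\mathbf{s};G_2)=\sum_{m,n\geq1}\frac{1}{m^{s_1}n^{s_2}(m+n)^{s_3}(m+2n)^{s_4}(m+3n)^{s_5}(2m+3n)^{s_6}}.
\end{equation}
We are concerned with the values at points $\bk\in\N^N$. The sum $|\bk|$ of the coordinates is called the weight.

If the coordinates of $\bk$ are even and $\bk$ is invariant under the Weyl group, then $\zeta_r(\bk;\Delta)\in\Q\,\pi^{|\bk|}$ by Witten's volume formula and its extension \cite{KM3}. Such a value is transcendental by Lindemann's theorem. More generally, the sum of the values over the Weyl orbit of any even point belongs to $\Q\,\pi^{|\bk|}$, so each such orbit carries at least one transcendental value.

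When odd coordinates are allowed, the main known facts are parity results. They say that a value with $|\bk|\not\equiv r\pmod 2$ reduces to sums of smaller depth. For $A_2$ and $B_2$ see \cite{To,TsAr}. The case of $G_2$ was taken up in \cite{Ok,KM5}, where one finds for instance
\begin{equation}\label{sample}
\zeta_2(2,1,1,1,1,1;G_2)=\frac1{18}\zeta(2)\zeta(5)-\frac{109}{1296}\zeta(7),
\end{equation}
and the parity conjecture made in \cite{KM5} was proved by Kadota, Okamoto and Tasaka \cite{KOT}. For higher depth see \cite{TsAA,IKZ,Pa,Ka}.

Formulas such as \eqref{sample} do not by themselves reveal the arithmetic nature of the values, because they contain odd zeta values. There are irrationality results for the latter (\cite{Ap,BR}, and recently \cite{Fa,FLSZ}), but it is not known that even one of them is transcendental. Zlobin \cite{Zl} and Seki \cite{Se} combined the transcendence of $\zeta(2)$ with identities among multiple zeta values of odd weight, and obtained results on certain small sets of such values. As far as we know, it has not been shown for any root system that a positive proportion of the values of odd weight are irrational.

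The purpose of this paper is to show that the parity condition nevertheless forces transcendence almost everywhere. Put
$$
\mathcal{K}(K)=\{\bk\in\N^N \mid |\bk|\leq K,\ |\bk|\not\equiv r \ (\mathrm{mod}\ 2)\},
$$
so that $|\mathcal{K}(K)|\sim K^N/(2\cdot N!)$ as $K\to\infty$.

\begin{theorem}\label{T-main}
Let $\Delta$ be an irreducible root system of rank $r\geq2$.

{\rm (i)} The number $\zeta_r(\bk;\Delta)$ is transcendental for all but $o(K^N)$ of the points $\bk\in\mathcal{K}(K)$.

{\rm (ii)} For each fixed $n\in\N$, the numbers $1,\zeta_r(\bk_1;\Delta),\ldots,\zeta_r(\bk_n;\Delta)$ are linearly independent over $\Qb$ for all but $o(K^{nN})$ of the tuples $(\bk_1,\ldots,\bk_n)\in\mathcal{K}(K)^n$.
\end{theorem}

In rank one, the corresponding statement is the transcendence of $\zeta(2k)$. The theorem is unconditional, and the only result of transcendence theory used in its proof is the transcendence of $\pi$.

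The starting point is a count. A parity formula expresses all the values on $\mathcal{K}(K)$ through $\pi$ and $O(K^{r-1})$ unknown numbers. If many values were algebraic, we could eliminate the unknown numbers and obtain algebraic equations for $\pi$. The difficulty is to show that these equations are not all trivial, when we know nothing about the set of algebraic values except its density.

In Section \ref{sec-2} we fix the notation and state a uniform result (Theorem \ref{T-general}) which implies Theorem \ref{T-main}. Section \ref{sec-3} gives the parity formula. In Section \ref{sec-4} we show that the summands attached to any dense set of points of one weight span a space which contains many multiples of a single function. In Section \ref{sec-5} we show that no small differential operator annihilates the lattice sum on such a space. In Section \ref{sec-6} we eliminate the unknown numbers by means of small differential operators. These facts are combined in Section \ref{sec-7}, and the last section discusses the scope of the result.

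\section{A general theorem}\label{sec-2}

Let $\Delta$ be an irreducible reduced root system of rank $r\geq 2$, let $\Delta_+$ be the set of its $N$ positive roots, and let $\lambda_1,\ldots,\lambda_r$ be the fundamental weights. For $\alpha\in\Delta_+$ and $\bmm=(m_1,\ldots,m_r)$ put
$$
\ell_\alpha(\bmm)=\langle\alpha^\vee,m_1\lambda_1+\cdots+m_r\lambda_r\rangle .
$$
We shall need only the following two properties.
\begin{itemize}
\item[(F1)] The $\ell_\alpha$ are non-zero linear forms with coefficients in $\N_0$, and $m_1,\ldots,m_r$ are among them.
\item[(F2)] The form $m_i+m_j$ is among them for each edge $\{i,j\}$ of a tree with vertices $1,\ldots,r$ (the tree underlying the Dynkin diagram).
\end{itemize}
For $\bk=(k_\alpha)\in\Z^N$ let $\ell^{\bk}=\prod_\alpha\ell_\alpha^{k_\alpha}$ and $|\bk|=\sum_\alpha k_\alpha$. Writing
$$
Z(f)=\sum_{\bmm\in\N^r}f(\bmm)
$$
whenever the series converges absolutely, we have $\zeta_r(\bk;\Delta)=Z(\ell^{-\bk})$ by definition. This is defined for every $\bk\in\N^N$, because (F1) and (F2) give $\ell^{-\bk}\leq(m_1\cdots m_r)^{-3/2}$ on $\N^r$.

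Put $Q=\prod_\alpha\ell_\alpha$ and $\cR=\C[m_1,\ldots,m_r,1/Q]$. Let $\cR^{(w)}$ be the subspace of homogeneous elements of degree $-w$. We also use the notation
$$
y_i=m_i/m_r,\qquad \vartheta_i=y_i\,\partial/\partial y_i\qquad(1\leq i\leq r-1),\qquad y=(y_1,\ldots,y_{r-1}).
$$
The letter $K$ denotes a large integer, and $[\,\cdot\,]$ the integer part. All implied constants may depend on $\Delta$.

\begin{theorem}\label{T-general}
There is a constant $\kappa=\kappa(\Delta)>0$ with the following property. Let $\delta>0$, let $K\geq K_0(\Delta,\delta)$, and let $E$ be a $\Qb$-linear subspace of $\C$ of dimension at most $K^\kappa$. Then there are at most $K^{1-\kappa}$ integers $w\leq K$ with $w\not\equiv r\pmod2$ for which the set
\begin{equation}\label{Sw}
S_w=\{\bk\in\N^N\mid |\bk|=w,\ \zeta_r(\bk;\Delta)\in E\}
\end{equation}
has at least $\delta K^{N-1}$ elements.
\end{theorem}

Let us deduce Theorem \ref{T-main}. If $\dim E\leq n$ and $K$ is large, then Theorem \ref{T-general} shows that at most $\delta K^N+K^{N-\kappa}$ points of $\mathcal{K}(K)$ have their value in $E$. So their number is $o(K^N)$, uniformly in $E$. The choice $E=\Qb$ gives (i). If the numbers in (ii) are dependent, then some $\zeta_r(\bk_i;\Delta)$ lies in the span $E$ of $1,\zeta_r(\bk_1;\Delta),\ldots,\zeta_r(\bk_{i-1};\Delta)$, and (ii) follows.

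\section{A parity formula}\label{sec-3}

A \emph{residue datum} $\nu=(j,\alpha,X,\theta)$ consists of an index $j$, a root $\alpha$ such that $\ell_\alpha$ involves $m_j$, a linear subspace $X$, defined over $\Q$, of the space of the variables $\mu=(m_i)_{i\neq j}$, and a number $\theta\in\Q$. Let $x$ be the multiple of $\ell_\alpha$ in which $m_j$ has coefficient $1$, and use $(x,\mu)$ as coordinates. We require that $Q$ does not vanish identically on $\{(x,\mu)\mid\mu\in X\}$. On this space we can then write
\begin{equation}\label{Q1}
Q=x^eQ_1(x,\mu),\qquad q(\mu):=Q_1(0,\mu)\not\equiv0 .
\end{equation}
Define a linear map $\rho_\nu:\cR\to\C[X][1/q]$ by
$$
\rho_\nu(f)(\mu)=\Res_{x=0}\ \cot(x+\pi\theta)f(x,\mu)\qquad(\mu\in X,\ q(\mu)\neq0).
$$
The Laurent coefficients of $\cot(x+\pi\theta)$ at $x=0$ are algebraic. Hence $\rho_\nu(f)\in\Qb[X][1/q]$ if $f$ has algebraic coefficients.

\begin{prop}\label{P-parity}
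There are residue data $\nu_1,\ldots,\nu_s$ and $\C$-linear functionals $Y_i$ on the target spaces of $\rho_i=\rho_{\nu_i}$, depending only on $\Delta$, such that
\begin{equation}\label{parity}
\pi^{-|\bk|}\zeta_r(\bk;\Delta)=\sum_{i=1}^sY_i\bigl(\rho_i(\ell^{-\bk})\bigr)
\end{equation}
whenever $|\bk|\not\equiv r\pmod 2$ and all $k_\alpha\geq2$.
\end{prop}

The proof uses two familiar devices, namely sums over cones containing a line (as in \cite{KM3,KM5}) and summation by residues (as in \cite{Sz}).

\begin{proof}
Let $f=\ell^{-\bk}$ and $w=|\bk|$. Denote by $\sum^*$ a sum over integer points at which $Q\neq0$. The sum of $f$ over all such points converges absolutely. Let $H_i$ be the characteristic function of $m_i>0$. Then
$$
\prod_{i}H_i-\prod_{i}(H_i-1)=\sum_{j=1}^r\chi_j,\qquad \chi_j=\prod_{i<j}H_i\prod_{i>j}(H_i-1),
$$
and $\chi_j$ does not depend on $m_j$. We multiply by $f$ and apply $\sum^*$. The left-hand side gives $(1-(-1)^{r+w})Z(f)$, so
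\begin{equation}\label{lines}
2Z(f)=\sum_{j=1}^r\ \sum_{\mu\in\Z^{r-1}}\chi_j(\mu)\sideset{}{^*}\sum_{m_j\in\Z}f(\bmm).
\end{equation}
Fix $j$ and $\mu$ such that $Q$ is not identically zero in $m_j$; the other pairs contribute nothing. Since $f=O(m_j^{-2})$, the residue theorem gives
$$
\sideset{}{^*}\sum_{m_j\in\Z}f(\bmm)=-\sum_\tau\Res_{m_j=\tau}\pi\cot(\pi m_j)f(\bmm),
$$
where $\tau$ runs over the distinct zeros of $Q$ as a polynomial in $m_j$.

For such a $\tau$, let $\Gamma$ be the set of those $\beta\in\Delta_+$ for which $\ell_\beta$ vanishes at $m_j=\tau$. Let $\alpha$ be the first element of $\Gamma$ in a fixed order, let $X$ be the space of those $\mu$ for which the $\ell_\beta$ $(\beta\in\Gamma)$ have a common zero in $m_j$, and let $\theta$ be the fractional part of $\tau$. Then $\nu=(j,\alpha,X,\theta)$ is a residue datum with $e=|\Gamma|$, and our $\mu$ satisfies $\mu\in X$ and $q(\mu)\neq0$. Only finitely many data arise, since the denominator of $\tau$ is bounded. By the homogeneity of $f$, the residue at $\tau$ equals
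$$
\Res_{x=0}\ \pi\cot(\pi x+\pi\theta)f(x,\mu)=\pi^w\rho_\nu(f)(\pi\mu).
$$
Thus \eqref{lines} takes the form
$$
\pi^{-w}Z(f)=\sum_{\mu\in\Z^{r-1}}\Bigl(\sum_{i=1}^s c_i(\mu)\,\rho_i(f)(\pi\mu)\Bigr).
$$
Here the $c_i(\mu)\in\{0,\pm1/2\}$ do not depend on $f$, terms with $c_i(\mu)=0$ are read as $0$, and the outer sum converges absolutely. Extend summation to a $\C$-linear functional $\Sigma$ on the space of all functions on $\Z^{r-1}$, and define $Y_i(h)=\Sigma\bigl(c_i(\mu)h(\pi\mu)\bigr)$. This gives \eqref{parity}.
\end{proof}

The important point is that the $Y_i$ are the same for all weights. No other information on them will be used.

\section{Some lemmas on spans of monomials}\label{sec-4}

Let $\cP_n$ be the space of real forms of degree $n$ in two variables $u,v$. For a triple $\ba\in\N_0^3$ put
$$
\langle\ba\rangle=u^{a_1}v^{a_2}(u+v)^{a_3}.
$$
We study a subspace of $\cP_n$ which contains a positive proportion of these monomials. In dual terms this is a problem of unique continuation for Pascal's relation. Related results, for sets of density close to $1$, are in \cite{BLMS,LZ}; here the density is arbitrarily small. We begin with a Wronskian estimate of a standard kind (compare \cite{CGKPS}).

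\begin{lemma}\label{L-wronskian}
Let $B$ be a set of triples with $|\ba|=n$. Let $d$ be the dimension of the span of the $\langle\ba\rangle$ with $\ba\in B$, and $d_i(t)$ that of the span of those with $a_i\geq t$. Then
$$
\sum_{i=1}^3\sum_{t=1}^nd_i(t)\leq dn+\binom d2 .
$$
\end{lemma}

\begin{proof}
Dehomogenize so that the zeros of $u$, $v$, $u+v$ are three finite points. The Wronskian of the span is a non-zero polynomial. Using a basis with distinct degrees, we see that its degree is at most $dn-2\binom d2$. Using a basis with distinct orders of vanishing at the $i$-th point, we see that it vanishes there to order at least $\sum_td_i(t)-\binom d2$. The lemma follows.
\end{proof}

\begin{lemma}\label{L-pairs}
For each $\delta>0$ there is a finite set $\mathcal{G}$ of non-zero forms with the following property. If $n$ is large and a subspace $V\subset\cP_n$ contains at least $\delta n^2$ monomials $\langle\ba\rangle$, then for some $g\in\mathcal{G}$ there are $\gg_\delta n^2$ triples $\bp\in\N_0^3$ with $g\langle\bp\rangle\cP_1\subset V$.
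\end{lemma}

\begin{proof}
Let $S=\{\ba\mid\langle\ba\rangle\in V\}$. For $h\geq0$ and $\bp\in\Z^3$ with $|\bp|=n-h$, let $U_{\bp}\subset\cP_h$ be the span of the $\langle\ba\rangle$ with $\ba\in\N_0^3$ and $\bp+\ba\in S$. Put
$$
R_h=\sum_{|\bp|=n-h}\dim U_{\bp},\qquad \Sigma_h=R_0+\cdots+R_h .
$$
Then $R_0\geq\delta n^2$. If $U_\bp\ne0$, then all $p_i\geq-h$; hence $\Sigma_h\ll h^2n^2$ for $1\leq h\leq n$.

Let $T_h$ be the number of $\bp$ with $|\bp|=n-h$ and $2\dim U_\bp>h+2$. For these $\bp$ the number $d=\dim U_\bp$ satisfies $\binom d2\leq h^2$, and for the others it satisfies $\binom d2\leq dh/4$. Summing Lemma \ref{L-wronskian} over $\bp$, we get
$$
3\Sigma_{h-1}\leq\tfrac54hR_h+h^2T_h\qquad(h\geq1).
$$
Suppose that $h^2T_h\leq R_0/4$ for $1\leq h\leq h_0$. Then $\Sigma_h\geq(1+\frac{11}{5h})\Sigma_{h-1}$ in this range, and so $\Sigma_{h_0}\gg h_0^{11/5}\delta n^2$. This contradicts the upper bound if $h_0=h_0(\delta)$ is large. Therefore $T_h\gg_\delta n^2$ for some $h\leq h_0$.

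Only $O_\delta(n)$ of the triples $\bp$ counted by $T_h$ have a negative coordinate, and there are only $O_\delta(1)$ possible spaces $U_\bp$. Hence $\gg_\delta n^2$ of them lie in $\N_0^3$ and have the same space $U_\bp=U$. For these, $\langle\bp\rangle U\subset V$. Since $2\dim U>\dim\cP_{h+1}$, the space $uU\cap vU$ contains a non-zero element $uvg$. Then $g\cP_1\subset U$, and $g$ can be chosen to depend only on $U$.
\end{proof}

The next lemma rests on the principle behind Descartes' rule of signs.

\begin{lemma}\label{L-signs}
Let $V\subset\cP_n$ be a subspace, and suppose that $\langle\bp\rangle\cP_1\subset V$ for $T\geq1$ triples $\bp$. Then $\langle\ba\rangle\cP_{M-1}\subset V$ for some triple $\ba$ and some $M\geq T/n$.
\end{lemma}

\begin{proof}
Choose a real linear functional $\phi$ on $\cP_n$ which vanishes on $V$, but on no monomial $\langle\ba\rangle$ outside $V$. For $0\leq c\leq n$, the $c$-th \emph{row} is the sequence
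$$
\phi\bigl(u^av^{n-c-a}(u+v)^c\bigr)\qquad(0\leq a\leq n-c).
$$
If $(p_a)$ is a row and $(q_a)$ is the next one, then $q_a=p_a+p_{a+1}$. A \emph{run} is a maximal block of consecutive zeros in a row. Let $M$ be the largest length of a run. Then $V$ contains some $\langle\ba\rangle\cP_{M-1}$, and it suffices to show that the rows contain at most $Mn$ pairs of adjacent zeros.

Let $q_a,\ldots,q_{a+h-1}$ be a run. Either $p_a,\ldots,p_{a+h}$ is a run of length $h+1$, or these $h+1$ numbers are non-zero and alternate in sign. In the second case we call the run of $(q_a)$ \emph{new}. Let $\var$ denote the number of changes of sign, zeros being ignored. We claim that
\begin{equation}\label{var}
\var(p)\geq\var(q)+\sum(h-1),
\end{equation}
where the sum is over the lengths $h$ of the new runs of $(q_a)$. Indeed, for each $q_a\neq0$ choose $i(a)\in\{a,a+1\}$ such that $p_{i(a)}$ has the sign of $q_a$. The indices $i(a)$ are non-decreasing, and they cut $(p_a)$ into segments, consecutive segments sharing an end point. Each change of sign of $(q_a)$ produces one in the corresponding segment. Different runs of $(q_a)$ correspond to different segments, and the segment of a new run of length $h$ has at least $h$ changes of sign. This proves \eqref{var}.

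By \eqref{var}, the sum of $h-1$ over the new runs of all rows is at most $n$. The same bound holds for the runs of the $0$-th row. Every run descends from a run of one of these two kinds. Such a run of length $h$ and its descendants contain together at most $\binom h2\leq M(h-1)/2$ pairs of adjacent zeros. The total is therefore at most $Mn$.
\end{proof}

\begin{lemma}\label{L-plane}
For each $\delta>0$ there are a form $G\neq0$ and a constant $c>0$ with the following property. Let $K$ be large, $h=[cK]$ and $n\leq K$. If a subspace $V\subset\cP_n$ contains at least $\delta K^2$ monomials $\langle\ba\rangle$, then $G\langle\bp\rangle\cP_h\subset V$ for at least $h^2/2$ triples $\bp\in\N_0^3$.
\end{lemma}

\begin{proof}
We have $n\gg_\delta K$. Take $g\in\mathcal{G}$ from Lemma \ref{L-pairs} and apply Lemma \ref{L-signs} to $\{f\mid gf\in V\}$. We obtain $g\langle\ba\rangle\cP_{M-1}\subset V$ with $M\gg_\delta K$. Let $G$ be the product of the elements of $\mathcal{G}$. If $c$ is small, then $h'=M-1-\deg(G/g)-h\geq h$, and every $\bp=\ba+\bb$ with $\bb\in\N_0^3$, $|\bb|=h'$ has the required property.
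\end{proof}

\begin{remark}
The factor $G$ cannot be omitted. If $\omega$ is a primitive cube root of unity, the kernel of $f\mapsto\operatorname{Im}f(\omega,\omega^2)$ contains every $\langle\ba\rangle$ with $a_1\equiv a_2\pmod 3$, but no space $\langle\bp\rangle\cP_1$.
\end{remark}

\begin{prop}\label{P-span}
For each $\delta>0$ there are $\ep>0$ and a non-zero polynomial $g\in\R[y]$ with the following property. Let $K$ be large, and let $S\subset\N^N$ consist of at least $\delta K^{N-1}$ points of the same weight $w\leq K$. Let $V(S)$ be the complex span of the functions $\ell^{-\bk'}$ with $\bk'\in S$ and all $k'_\alpha\geq2$. Then there is a point $\bk\in\N^N$ of weight $w$, with all $k_\alpha\geq\ep K$, such that
\begin{equation}\label{ball}
\ell^{-\bk}g(y)P(y)\in V(S)\qquad(P\in\C[y],\ \deg P\leq\ep K).
\end{equation}
\end{prop}

\begin{proof}
The implied constants in this proof may depend on $\delta$. If $\eta=\eta(\delta)\in(0,1)$ is small, at least half of the points of $S$ have all their coordinates $\geq2\eta K$. Some lattice cube of side $[\eta K/N]$ contains $\gg K^{N-1}$ of these points. Write them as $\bk^*-\ba$ $(\ba\in S^0\subset\N_0^N)$, where $\bk^*$ is the largest vertex of the cube. All $\ba\in S^0$ have the same sum $n_0\leq\eta K$. Let $V$ be the real span of the polynomials $\ell^\ba$ $(\ba\in S^0)$.

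Number the edges of the tree in (F2) by $e=1,\ldots,r-1$. If the $e$-th edge is $\{i,j\}$, let $\cP^e_h$ be the space of real forms of degree $h$ in $m_i,m_j$. We claim that for $0\leq e\leq r-1$ there are a form $g_e\neq0$ depending only on $\delta$, integers $h_1,\ldots,h_e\gg K$, and a set $S^e\subset\N_0^N$ with $|S^e|\gg K^{N-1}$, such that
$$
\ell^\ba U_e\subset V\quad(\ba\in S^e),\qquad\text{where}\quad U_e=g_e\cP^1_{h_1}\cdots\cP^e_{h_e}.
$$
This holds for $e=0$ with $g_0=1$. Assume it for $e-1$. Divide $S^{e-1}$ into slices by fixing the vector $\ba'$ of the exponents of all the forms other than $m_i$, $m_j$, $m_i+m_j$. There are $O(K^{N-3})$ slices, each with $O(K^2)$ points. Hence $\gg K^{N-3}$ slices have $\gg K^2$ points. For each of these we apply Lemma \ref{L-plane} to the space of those forms $f$ in $m_i,m_j$ for which $f\ell^{\ba'}U_{e-1}\subset V$. The form $G$ and the integer $h$ are the same for all these slices. So the claim holds for $e$, with $g_e=g_{e-1}G(m_i,m_j)$ and $h_e=h$.

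Let $\bmm^\bb$ be the product over the edges of $m_i^{[h_e/2]}m_j^{h_e-[h_e/2]}$. Then $U_{r-1}$ contains $g_{r-1}\bmm^\bb\prod_e(m_i/m_j)^{t_e}$ for all integers $t_e$ with $|t_e|\leq h_e/3$. Each of $y_1,\ldots,y_{r-1}$ is a product of the ratios $(m_i/m_j)^{\pm1}$ along a path of the tree. So $U_{r-1}$ contains the product of $g_{r-1}\bmm^\bb$ with any monomial in $y$ of degree at most $\min_eh_e/3$. Take any $\ba\in S^{r-1}$, let $d=\deg g_{r-1}$, and put
$$
g=g_{r-1}/m_r^{d},\qquad \ell^{-\bk}=\ell^{-\bk^*}\ell^\ba\,\bmm^\bb m_r^{d}.
$$
Then $k_\alpha\geq k^*_\alpha-n_0\geq\eta K$, and \eqref{ball} holds if $\ep$ is small.
\end{proof}

\section{A non-vanishing result}\label{sec-5}

The following proposition plays the role of a zero estimate. It is essential for us that $L$ may be almost as large as $K^{1/2}$.

\begin{prop}\label{P-nonvanishing}
Let $\ep>0$ and $0<c<1/2$. Let $K$ be large in terms of $\Delta,\ep,c$, and put $L=[K^{1/2-c}]$. Suppose that $\bk\in\N^N$ has all $k_\alpha\geq\ep K$, and that
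$$
D=\sum_{|\beta|\leq L}p_\beta(y)\vartheta^\beta\neq0,\qquad p_\beta\in\C[y],\quad\deg p_\beta\leq L.
$$
Then $Z(\ell^{-\bk}DP)\neq0$ for some $P\in\C[y]$ of degree at most $K^{1-c}$.
\end{prop}

We shall choose $P$ so that one ray of lattice points dominates the sum. For this we need to know that the ray of a maximal term is well separated from all the other rays. Keep $\ep,c,K,L$ as above, and put
$$
\Lambda=\log K,\qquad\sigma_0=(L\Lambda^2)^{-1}.
$$

\begin{lemma}\label{L-spacing}
Let $p\neq0$ be a complex form of degree $L$ in $\bmm$, and let all $k'_\alpha\geq\ep K/2$. Suppose that the maximum of $|p|\ell^{-\bk'}$ on $\N^r$ is attained at $\bn$. Then all $n_i\leq 8L$, and
\begin{equation}\label{spacing}
\max_i\Bigl|\frac{e_i}{n_i}-\frac{e_r}{n_r}\Bigr|\geq\sigma_0
\end{equation}
for every $\be\in\Z^r\setminus\R\bn$.
\end{lemma}

\begin{proof}
The maximum exists because the function tends to $0$ at infinity, and we have $p(\bn)\neq0$. Put $\|\bv\|=\max_i|v_i|/n_i$. If $\bv\in\Z^r$ and $1/16\leq\|\bv\|<1$, then $\bn\pm\bv\in\N^r$, and by (F1)
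$$
\frac{\ell^{-\bk'}(\bn+\bv)\,\ell^{-\bk'}(\bn-\bv)}{\ell^{-\bk'}(\bn)^2}
=\prod_\alpha\Bigl(1-\frac{\ell_\alpha(\bv)^2}{\ell_\alpha(\bn)^2}\Bigr)^{-k'_\alpha}\geq\Bigl(\frac{256}{255}\Bigr)^{\ep K/2}.
$$
Let $\gamma=(255/256)^{\ep/4}<1$. By maximality, at least one of the two signs satisfies
\begin{equation}\label{small}
|p(\bn\pm\bv)|\leq\gamma^K|p(\bn)| .
\end{equation}
On the other hand, we have the following.
\begin{itemize}
\item[$(*)$] For a given $\be$, the inequality $|p(a\be+b\bn)|\leq\gamma^K|p(\bn)|$ cannot hold for $L+1$ pairwise non-proportional pairs $(a,b)\in\Z^2$ with $|a|\leq K^2$.
\end{itemize}
For otherwise, Lagrange's interpolation formula for the binary form $p(a\be+b\bn)$, evaluated at $(0,1)$, would give $1\leq(L+1)K^{2L}\gamma^K$.

Suppose that some $\be\in\Z^r$ has $0<\|\be\|<1/(8L)$. Replacing it by a multiple, we may assume also $\|\be\|\geq1/(16L)$. Then \eqref{small} for $\bv=j\be$ $(L\leq j\leq2L)$ contradicts $(*)$. Hence
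\begin{equation}\label{short}
\|\be\|\geq1/(8L)\qquad(0\neq\be\in\Z^r),
\end{equation}
and in particular $n_i\leq8L$.

Now suppose that the left-hand side $\sigma$ of \eqref{spacing} is less than $\sigma_0$. Since $\sigma\neq0$, we have $\sigma\geq(8L)^{-2}$. Subtracting a multiple of $\bn$ from $\be$, we may assume that $T=e_r/n_r$ satisfies $|T|\leq1/2$. By \eqref{short}, $|T|\geq\|\be\|-\sigma\geq1/(9L)$.

By Chebyshev's estimate, the interval $[1/(8\sigma),1/(4\sigma)]$ contains $\gg L\Lambda$ primes $a$, and these are at most $16L^2\leq K^2$. For each of them let $b$ be an integer nearest to $aT$, and put $\bv=a\be-b\bn$. Then
$$
1/16\leq a\sigma/2\leq\|\bv\|\leq1/2+a\sigma\leq3/4,
$$
so \eqref{small} holds at one of the points $\bn\pm\bv=\pm a\be+(1\mp b)\bn$. Since $a|T|\geq\Lambda^2/72$, we have $2\leq|b|\leq(a+1)/2$, and so $a$ does not divide $1\mp b$. The pairs $(\pm a,1\mp b)$ belonging to different primes are therefore non-proportional. This again contradicts $(*)$.
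\end{proof}

\begin{proof}[Proof of Proposition \ref{P-nonvanishing}]
Put
$$
A=\lceil L\Lambda^2\rceil,\qquad B=\lceil L\Lambda^4\rceil,\qquad H=\lceil L^2\Lambda^7\rceil,\qquad J=\lceil3r\Lambda\rceil .
$$

\emph{Step 1. Choice of the ray.} As in the Wiman--Valiron method \cite{Ha}, we look for a maximal term which is stable under a change of exponents. For $\bh\in\{0,\ldots,J+1\}^{r-1}$ let
$$
F_\bh(\bmm)=\ell^{-\bk}\,y^{H\bh}\max_\beta|p_\beta(y)|,\qquad M(\bh)=\max_{\bmm\in\N^r}m_r^AF_\bh(\bmm).
$$
Since $A$ and $HJ$ are $o(K)$, Lemma \ref{L-spacing} applies to every point at which $M(\bh)$ is attained, with $p=m_r^Lp_\beta(y)$ for a suitable $\beta$. In particular $1/K\leq y_i\leq K$ at such a point. If $\mathbf{1}_i$ is the $i$-th unit vector, it follows that $|\log M(\bh+\mathbf{1}_i)-\log M(\bh)|\leq H\Lambda$. The second differences
$$
\log M(\bh+\mathbf{1}_i)-2\log M(\bh)+\log M(\bh-\mathbf{1}_i)
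$$
are non-negative, and their sum over $1\leq h_i\leq J$ is at most $2H\Lambda$. By averaging, there is an $\bh\in\{1,\ldots,J\}^{r-1}$ at which all $r-1$ of them are at most $2rH\Lambda/J\leq H\log2$.

Fix this $\bh$, write $F=F_\bh$, and let $M(\bh)$ be attained at $\bn$. Put $t_i=y_i/y_i(\bn)$ and $|t|=\max_it_i$. From $M(\bh-\mathbf{1}_i)\geq y_i(\bn)^{-H}M(\bh)$ we get $M(\bh+\mathbf{1}_i)\leq(2y_i(\bn))^HM(\bh)$. Therefore
\begin{equation}\label{decay}
F(\bmm)\leq F(\bn)\,(n_r/m_r)^A\min\{1,(2/|t|)^H\}\qquad(\bmm\in\N^r).
\end{equation}

\emph{Step 2. Choice of $P$.} By Lagrange interpolation on the grid $H\bh+\{0,\ldots,L\}^{r-1}$, whose coordinates are at most $K$, there is a $\bb\in\{0,\ldots,L\}^{r-1}$ such that
\begin{equation}\label{symbol}
\Bigl|\sum_\beta p_\beta(y(\bn))(H\bh+\bb)^\beta\Bigr|\geq K^{-O(L)}\max_\beta|p_\beta(y(\bn))| .
\end{equation}
Let $d$ be the least odd integer $\geq12/\sigma_0$. The function $U(z)=\sin(d\arcsin z)/(dz)$ is a polynomial of degree $d-1$, with $U(0)=1$ and $|U(z)|\leq\min\{1,1/(d|z|)\}$ on $[-1,1]$. Put
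$$
\varphi(t)=\prod_{i=1}^{r-1}U\Bigl(\frac{t_i-1}3\Bigr),\qquad
\Pi=\varphi^B\sum_{j=0}^L\binom{B+j-1}{j}(1-\varphi)^j,\qquad
P=y^{H\bh}\,t^\bb\,\Pi .
$$
Then $\deg\Pi\ll L^2\Lambda^6$ and $\deg P\ll L^2\Lambda^8$, so that $\deg P\leq K^{1-c}$. The sum defining $\Pi$ is a truncation of the expansion of $\varphi^{-B}$. Hence $\Pi-1$ vanishes to order greater than $L$ at $t=(1,\ldots,1)$.

On the cube $[0,4]^{r-1}$ we have $|\varphi|\leq1$, and $|\varphi|\leq1/2$ if some $|t_i-1|\geq\sigma_0/2$. For $|\beta|\leq L$, Leibniz's rule and Markov's inequality for the derivatives of $\varphi$ give
\begin{equation}\label{inside}
|t^\bb\vartheta^\beta\Pi|\leq K^{O(L)}|\varphi|^{B-L}\qquad\text{on }[0,4]^{r-1}.
\end{equation}
Chebyshev's bound for the growth of a polynomial outside an interval, applied on the ray through $t$, then gives
\begin{equation}\label{outside}
|t^\bb\vartheta^\beta\Pi|\leq K^{O(L)}|t|^{O(L^2\Lambda^6)}\leq K^{O(L)}|t|^{H/4}\qquad(t_i\geq0,\ |t|>4).
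\end{equation}

\emph{Step 3. Estimation of the sum.} Let
$$
f=\ell^{-\bk}DP=\ell^{-\bk}y^{H\bh}t^\bb\sum_\beta p_\beta(y)(\vartheta+H\bh+\bb)^\beta\Pi .
$$
By \eqref{symbol}, $|f(\bn)|\geq K^{-O(L)}F(\bn)$. As $f$ is homogeneous, its values on the ray through $\bn$ are positive multiples of $f(\bn)$. So this ray contributes at least $K^{-O(L)}F(\bn)$ to $Z(f)$ in absolute value.

At the other points we use \eqref{decay} together with
$$
|f(\bmm)|\leq K^{O(L)}F(\bmm)\max_{|\beta|\leq L}|t^\bb\vartheta^\beta\Pi|,\qquad
\sum_{\bmm\in\N^r}\bigl(m_r\max\{1,|t|\}\bigr)^{-2r}\ll K^{2r}.
$$
The second inequality holds because $m_i\leq Km_r\max\{1,|t|\}$. There are three cases.
\begin{itemize}
\item If $|t|>4$, then $(2/|t|)^H\leq|t|^{-H/2}$. By \eqref{outside}, these points contribute at most $K^{O(A)}4^{-H/8}F(\bn)$.
\item By \eqref{inside}, the points with $|t|\leq4$ and $m_r\geq2n_r$ contribute at most $K^{O(L)}2^{-A}F(\bn)$.
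\item If $|t|\leq4$, $m_r<2n_r$ and $\bmm\notin\R\bn$, then \eqref{spacing} shows that some $|t_i-1|\geq\sigma_0/2$. By \eqref{inside}, these points contribute at most $K^{O(A)}2^{-B}F(\bn)$.
\end{itemize}
Since $L\Lambda=o(A)$, $A\Lambda=o(B)$ and $B\leq H$, all three contributions are negligible in comparison with that of the ray. Hence $Z(f)\neq0$.
\end{proof}

\section{Elimination by differential operators}\label{sec-6}

Let $\cD_1$ be the complex span of the operators of multiplication by $m_i/\ell_\alpha$ and of the vector fields $m_i\,\partial/\partial m_j$. It contains the identity. Let $\cD_L$ be the span of the products of $L$ elements of $\cD_1$. Each $D\in\cD_L$ preserves $\cR^{(w)}$, and we denote its restriction to $\cR^{(w)}$ by $D^{(w)}$. The spaces
$$
\cR_M=\{P/Q^M\mid P\in\C[\bmm],\ \deg P\leq NM\}
$$
increase with $M$, and satisfy $\cD_L\cR_M\subset\cR_{M+L}$.

\begin{lemma}\label{L-chart}
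Let $\bk\in\Z^N$ with $|\bk|=w$, let $0\neq g\in\C[y]$, and put $G=gQ/m_r^N\in\C[y]$. For each $D\in\cD_L$ there is a unique operator $\widetilde D=\sum_{|\beta|\leq L}p_\beta(y)\vartheta^\beta$ such that
$$
D\bigl(\ell^{-\bk}G^{2L+1}P\bigr)=\ell^{-\bk}g\,\widetilde DP\qquad(P\in\C[y]).
$$
The $p_\beta$ are polynomials of degree $O(L)$, with a constant depending only on $\Delta$ and $\deg g$. We have $\widetilde D=0$ if and only if $D^{(w)}=0$.
\end{lemma}

\begin{proof}
Write the elements of $\cR^{(w)}$ as $\ell^{-\bk}h(y)$. An element of $\cD_1$ acts on $h$ as $(Q/m_r^N)^{-1}(b_0+\sum_ib_i\vartheta_i)$, with polynomials $b_i(y)$ of bounded degree. So it maps $G^{j+2}P$ to $G^jD'P$, where $D'$ has order at most $1$ in $\vartheta$ and polynomial coefficients of bounded degree. We apply this $L$ times. The uniqueness and the last assertion hold because a differential operator with coefficients in $\C(y)$ which annihilates a non-zero ideal of $\C[y]$ is zero.
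\end{proof}

Taking $g=1$, we see that
\begin{equation}\label{dimD}
\dim\{D^{(w)}\mid D\in\cD_L\}\ll L^{2r-2}
\end{equation}
uniformly in $w$. Moreover, a product of non-zero operators of the form $D^{(w)}$ is non-zero, since the ring of differential operators over $\C(y)$ has no zero divisors.

Let $\nu$ be a residue datum, with coordinates $(x,\mu)$. Let $\cA_{\nu,L}\subset\cD_L$ be the span of the operators
$$
(\mu/x)^\ba(x\partial_\mu)^\bb\qquad(\ba,\bb\in\N_0^{r-1},\ |\ba|+|\bb|\leq L),
$$
the derivatives being taken with $x$ fixed. On the functions $x^{-w}h(\mu/x)$, with $h$ a polynomial, they act as the standard monomials of the Weyl algebra in $r-1$ variables. Hence
\begin{equation}\label{dimA}
\dim\cA_{\nu,L}\gg L^{2r-2},\qquad A^{(w)}\neq0\quad\text{for all $w$ and all }0\neq A\in\cA_{\nu,L}.
\end{equation}
These operators contain no $\partial_x$. This is the reason for the following estimate.

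\begin{lemma}\label{L-cost}
Let $\nu$ be one of $\nu_1,\ldots,\nu_s$, and let $1\leq L\leq L'\leq M$. There is a subspace $\mathcal{N}\subset\cR_M$ of codimension $O(LL'M^{r-1})$ such that $\rho_\nu(DAf)=0$ for all $f\in\mathcal{N}$, $D\in\cD_L$ and $A\in\cA_{\nu,L'}$.
\end{lemma}

\begin{proof}
Put $n=L+L'$. If $D_1\in\cD_1$, then $D_1\circ Q^j=Q^{j-1}D_1'$, where $D'_1$ has order at most $1$ and polynomial coefficients of degree at most $N+1$. Hence $DA\circ Q^n$ has order at most $n$ and polynomial coefficients of degree at most $(N+1)n$. Its order in $\partial_x$ is at most $L$. So $DAf$ is a linear combination, with coefficients in $\C[\mu]$, of the functions
$$
\partial_\mu^\beta\,x^a\partial_x^b(Q^{-n}f)\qquad(|\beta|\leq n,\ a\leq(N+1)n,\ b\leq L).
$$
Choose linear coordinates $\mu=(\xi,\eta)$ in which $X=\{\eta=0\}$. The map $\rho_\nu$ commutes with $\partial_\xi$, and $\rho_\nu(pf)=p|_X\,\rho_\nu(f)$ for $p\in\C[\mu]$. We may therefore define $\mathcal{N}$ by the $O(LL'M^{r-1-\dim X})$ identities
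$$
\rho_\nu\bigl(\partial_\eta^\beta\,x^a\partial_x^b(Q^{-n}f)\bigr)=0\qquad(|\beta|\leq n,\ a\leq(N+1)n,\ b\leq L).
$$
In each of them the argument has the form $P/Q^{M'}$, with $M'=M+2n+L$ and $\deg P=O(M)$. By \eqref{Q1}, its image under $\rho_\nu$ is a linear combination of the $x$-derivatives of order at most $eM'$ of $P/Q_1^{M'}$ at $x=0$. This has the form $P_1(\xi)/q^{(e+1)M'}$ with $\deg P_1=O(M)$. So each identity amounts to $O(M^{\dim X})$ linear conditions on $f$.
\end{proof}

We now remove the $s$ terms of the parity formula one at a time, using for each term the operators adapted to it. Each step is a dimension count of the kind used for $D$-finite series in \cite{Li}.

\begin{prop}\label{P-elimination}
There is a constant $c=c(\Delta)\in(0,1/2)$ with the following property. Let $K$ be large, and let $W$ be a finite set of at least $K^{1-c}$ integers. For each $w\in W$ let
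$$
z_w=\sum_{i=1}^sY_{w,i}\circ\rho_i ,
$$
where the $Y_{w,i}$ are arbitrary $\C$-linear functionals. Then there are operators $D_w\in\cD_L$ $(w\in W)$, with $L=[K^{1/2-c}]$, such that
\begin{equation}\label{relation}
\sum_{w\in W}z_w(D_wf)=0\qquad(f\in\cR_K)
\end{equation}
and $D_w^{(w)}\neq0$ for at least one $w\in W$.
\end{prop}

\begin{proof}
For $0\leq i\leq s$ put
$$
c_i=\tfrac14(2r)^{-i},\qquad L_i=[K^{1/2-c_i}],\qquad M_i=(s+1-i)K,
$$
and let $c=c_s$. For a vector of operators $\bD=(D_w)_{w\in W}$ put $\overline{\bD}=(D_w^{(w)})_{w\in W}$. If $\overline\bD\neq0$, we call the least $w$ with $D_w^{(w)}\neq0$ the \emph{leading index} of $\bD$. Let $\mathcal{V}_i$ be the space of those $\bD\in(\cD_{L_i})^W$ which satisfy
\begin{equation}\label{stage}
\sum_{w\in W}Y_{w,j}\bigl(\rho_j(D_wf)\bigr)=0\qquad(f\in\cR_{M_i})
\end{equation}
for $1\leq j\leq i$. Let $W_i$ be the set of leading indices of elements of $\mathcal{V}_i$. We prove by induction that $|W_i|\gg|W|$; the case $i=s$ implies the proposition. Clearly $W_0=W$.

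Let $i\geq1$. For each $v\in W_{i-1}$ choose $\bD^v=(D^v_w)\in\mathcal{V}_{i-1}$ with leading index $v$. Put $L'=L_i-L_{i-1}$, so that $L'\geq L_i/2\geq L_{i-1}$. Consider the vectors $\bD$ with components
$$
D_w=\sum_{v\in W_{i-1}}D_w^vA_v\qquad(A_v\in\cA_{\nu_i,L'}).
$$
They lie in $(\cD_{L_i})^W$. They satisfy \eqref{stage} for $j<i$, because $A_v\cR_{M_i}\subset\cR_{M_{i-1}}$. The map $(A_v)\mapsto\overline\bD$ is injective: if $v$ is the least index with $A_v\neq0$, then $D_v^{(v)}=(D^v_v)^{(v)}A_v^{(v)}\neq0$ by \eqref{dimA}.

The space of the $(A_v)$ has dimension $\gg|W|L_i^{2r-2}$. By Lemma \ref{L-cost}, condition \eqref{stage} for $j=i$ imposes $O(L_{i-1}L_iK^{r-1})$ linear equations on it. Now
$$
\frac{L_{i-1}L_iK^{r-1}}{|W|L_i^{2r-2}}\ll K^{c-c_{i-1}+(2r-3)c_i}=K^{c-3c_i}\leq K^{-2c}.
$$
Hence $\{\overline\bD\mid\bD\in\mathcal{V}_i\}$ has dimension $\gg|W|L_i^{2r-2}$. Filtering this space by the leading index and using \eqref{dimD}, we see that its dimension is also $\ll|W_i|L_i^{2r-2}$. Therefore $|W_i|\gg|W|$.
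\end{proof}

\section{Proof of Theorem \ref{T-general}}\label{sec-7}

The transcendence of $\pi$ enters through the following lemma, which is obvious when $E=\Qb$.

\begin{lemma}\label{L-direct}
Let $E\subset\C$ be a $\Qb$-linear subspace of dimension $n\geq1$. Every finite set $W'\subset\Z$ has a subset $W$, with $|W|\geq|W'|/n^2$, such that the sum of the spaces $\pi^{-w}E$ $(w\in W)$ is direct.
\end{lemma}

\begin{proof}
Choose a basis $(e_i)$ of the $\Qb(\pi)$-span of $E$. Define the degree of $\sum_i h_i(\pi)e_i$ as the largest of the degrees of the rational functions $h_i$ (degree of the numerator minus that of the denominator). Non-zero elements of distinct degrees are linearly independent over $\Qb$. So the degrees of the non-zero elements of $E$ form a set $I$ with $|I|\leq n$. Choose $W$ greedily so that no difference of two distinct elements of $W$ lies in $I-I$. Then non-zero elements of different spaces $\pi^{-w}E$ have different degrees.
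\end{proof}

Let $c$ be the constant of Proposition \ref{P-elimination}, and put $\kappa=c/3$. Suppose that the assertion of Theorem \ref{T-general} fails for some $\delta$, some large $K$ and some $E$. Then $E\neq0$, since the values are positive. By Lemma \ref{L-direct} there is a set $W$ of at least $K^{1-c}$ integers $w\leq K$, all $\not\equiv r\pmod2$, such that $|S_w|\geq\delta K^{N-1}$ and the sum of the spaces $\pi^{-w}E$ is direct.

For $u\in W$ choose a $\Qb$-linear map $\phi_u:\C\to\C$ which is the identity on $\pi^{-u}E$ and vanishes on $\pi^{-w}E$ for all other $w\in W$. The target of $\rho_i$ is $\Qb[X][1/q]\otimes_{\Qb}\C$. So there is a $\C$-linear functional $Y_{u,i}$ on it which agrees with $\phi_u\circ Y_i$ on $\Qb[X][1/q]$. Put $z_u=\sum_iY_{u,i}\circ\rho_i$.

Let $w\in W$, and let $\bk\in S_w$ have all $k_\alpha\geq2$. Since $\rho_i(\ell^{-\bk})$ has algebraic coefficients, Proposition \ref{P-parity} gives
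$$
z_u(\ell^{-\bk})=\phi_u\bigl(\pi^{-w}\zeta_r(\bk;\Delta)\bigr),
$$
and the argument of $\phi_u$ lies in $\pi^{-w}E$. By $\C$-linearity it follows that
\begin{equation}\label{private}
z_u(f)=\begin{cases}\pi^{-w}Z(f)&(u=w),\\ 0&(u\neq w)\end{cases}\qquad\text{for all }f\in V(S_w).
\end{equation}

Proposition \ref{P-elimination} supplies operators $D_u\in\cD_L$ $(u\in W)$, with $L=[K^{1/2-c}]$, which satisfy \eqref{relation}, and a weight $w\in W$ with $D_w^{(w)}\neq0$. Apply Proposition \ref{P-span} to $S_w$, obtaining $\ep$, $g$ and $\bk$. Let $G$ and $\widetilde D_u$ be as in Lemma \ref{L-chart}. For $P\in\C[y]$ of degree at most $\ep K/2$, put $f=\ell^{-\bk}G^{2L+1}P$. By \eqref{ball}, the function $f$ and all the functions $D_uf=\ell^{-\bk}g\widetilde D_uP$ belong to $V(S_w)\subset\cR_K$. Hence \eqref{relation} and \eqref{private} yield
$$
Z\bigl(\ell^{-\bk}g\widetilde D_wP\bigr)=\pi^w\sum_{u\in W}z_u(D_uf)=0\qquad(\deg P\leq\ep K/2).
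$$
But the operator $g\widetilde D_w$ is non-zero. Its order and the degrees of its coefficients are $O_\delta(L)$, hence at most $[K^{1/2-c/2}]$. This contradicts Proposition \ref{P-nonvanishing}, applied with $c/2$ in place of $c$. All the conditions imposed on the size of $K$ depend only on $\Delta$ and $\delta$. Theorem \ref{T-general}, and with it Theorem \ref{T-main}, is proved. \qed

\section{The case of rank two and the remaining parity}\label{sec-8}

\begin{example}
In rank two, Theorem \ref{T-main} concerns the values of odd weight. Thus Tornheim's series
$$
\sum_{m,n\geq1}\frac1{m^an^b(m+n)^c}
$$
is transcendental for almost all $(a,b,c)\in\N^3$ with $a+b+c$ odd, and the same holds for the values of odd weight of type $B_2$ and of \eqref{G2}. By \cite{To,TsAr,KOT}, all these numbers are polynomials over $\Q$ in values of $\zeta(s)$ and of the Dirichlet $L$-function of conductor $3$. So almost all the expressions given by those parity results are transcendental, whatever the arithmetic nature of the odd zeta values occurring in them may be.
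\end{example}

\begin{remark}
The proof remains valid if $\Qb$ is replaced by any algebraically closed subfield of $\C$ not containing $\pi$. Consequently, for any set of points $\bk$ of positive upper density with $|\bk|\not\equiv r\pmod 2$, the number $\pi$ is algebraic over the field generated by the corresponding values $\zeta_r(\bk;\Delta)$. The proof also applies to any finite family of linear forms satisfying (F1) and (F2).
\end{remark}

Our method does not identify any particular transcendental value, such as \eqref{sample}. Nor does it apply to sets of points of density zero. Among these are the diagonal, which gives the Witten zeta-function of one variable, and the boundary faces which give the Euler--Zagier sums. For the latter there is no analogue of (F2), and it would be interesting to know whether Theorem \ref{T-main} can be proved for them.

Finally, one expects the values with $|\bk|\equiv r\pmod2$ to be transcendental as well. For them the factor $1-(-1)^{r+w}$ in the proof of Proposition \ref{P-parity} vanishes, and our argument gives no information. In rank one, this remaining case is the problem of the transcendence of $\zeta(2k+1)$.

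\end{document}
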